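# Anomalous neutral triple gauge couplings from $\gamma Zh$ and $ZZh$ production at future muon colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimension-eight operators that generate anomalous $ZZ\gamma$ and $Z\gamma\gamma$ vertices also induce $\mu^+\mu^-\to\gamma Zh$ and $\mu^+\mu^-\to ZZh$. We calculate both processes analytically, at tree level and in the high-energy limit. Their anomalous cross sections equal those of $Z\gamma$ and $ZZ$ production multiplied by $s/(160\pi^2v^2)$, while their irreducible background after cuts is only about 80 events. For $\sqrt s=14$ TeV and 20 ab$^{-1}$, we assume a 20% efficiency, a total background twice the irreducible one and a 5% systematic uncertainty. The expected 95% C.L. limits on $|C_{BB}|/\Lambda^4$, $|C_{BW}|/\Lambda^4$, $|C_{\widetilde BW}|/\Lambda^4$ and $|C_{WW}|/\Lambda^4$ are then $5.2\times10^{-5}$, $1.6\times10^{-4}$, $1.9\times10^{-4}$ and $2.5\times10^{-4}$ TeV$^{-4}$. These are more than 100 times stronger than the limits from photon-induced collisions at the same machine. They also surpass the best limits that a perfect detector could extract from the $Z\gamma$ and $ZZ$ production distributions with unpolarized beams. They weaken by at most 12% when all four couplings vary together.

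## I. Introduction

A multi-TeV muon collider delivers its full energy to the hard collision. It is therefore well suited to interactions beyond the Standard Model (SM) whose amplitudes grow with energy, such as the anomalous neutral triple gauge couplings (aNTGC). We consider the three standard benchmarks of Table I [1], with unpolarized beams.

**Table I.** Collider benchmarks.

| $\sqrt s$ (TeV) | 10 | 14 | 30 |
|---|---|---|---|
| ${\cal L}_{\rm int}$ (ab$^{-1}$) | 10 | 20 | 90 |

In the SM effective field theory the aNTGC first appear at dimension eight. We use the Lagrangian of Ref. [2],

$$
{\cal L}={\cal L}_{\rm SM}+\sum_i \bar C_i\,({\cal O}_i+{\cal O}_i^\dagger),\qquad \bar C_i\equiv C_i/\Lambda^4, \tag{1}
$$

$$
\begin{aligned}
{\cal O}_{BB}&=iH^\dagger B_{\mu\nu}B^{\mu\rho}\{D_\rho,D^\nu\}H, &
{\cal O}_{BW}&=iH^\dagger B_{\mu\nu}W^{\mu\rho}\{D_\rho,D^\nu\}H,\\
{\cal O}_{WW}&=iH^\dagger W_{\mu\nu}W^{\mu\rho}\{D_\rho,D^\nu\}H, &
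{\cal O}_{\widetilde BW}&=iH^\dagger \widetilde B_{\mu\nu}W^{\mu\rho}\{D_\rho,D^\nu\}H .
\end{aligned} \tag{2}
$$

Only ${\cal O}_{\widetilde BW}$ conserves CP. Our conventions are $W_{\mu\nu}=\frac12\tau^IW^I_{\mu\nu}$, $\widetilde B_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}B^{\rho\sigma}$ and $D_\mu=\partial_\mu-ig'YB_\mu-\frac i2g\tau^IW^I_\mu$, with $Q=T_3+Y$. The sine, cosine and tangent of the weak angle are $s_w$, $c_w$ and $t_w$. With $\kappa=2s_wc_w/(m_Z^2v^2)$, the usual $Z\gamma V$ couplings are [2]

$$
\begin{aligned}
\kappa h_1^\gamma&=-2c_w^2\bar C_{BB}+s_wc_w\bar C_{BW}-\tfrac12s_w^2\bar C_{WW},\\
\kappa h_1^Z&=2s_wc_w\bar C_{BB}+\tfrac12(c_w^2-s_w^2)\bar C_{BW}-\tfrac12s_wc_w\bar C_{WW},\qquad
\kappa h_3^Z=\tfrac12\bar C_{\widetilde BW}.
\end{aligned} \tag{3}
$$

The LHC limits on the $\bar C_i$ collected in Refs. [3, 4] are no stronger than about $0.2$ TeV$^{-4}$. Spor [3] studied $\mu^-\gamma^*\to Z\mu^-$ at muon colliders and found limits between $0.006$ and $0.07$ TeV$^{-4}$ at 14 TeV. Annihilation into $Z\gamma$ at muon colliders was studied by Senol et al. [5] and, up to 30 TeV, by Xie and Yang [4]. For $e^+e^-$ colliders, Ellis, He and Xiao used the $Z$ decay angles to recover the interference with the SM [6, 7]. Optimal observables [8] and $ZZ$ production [9] have also been considered.

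In all these two-body reactions, one Higgs field in Eq. (2) is replaced by its vacuum value, and the amplitude grows as $v\,s^{3/2}$. Producing a Higgs boson instead gives an amplitude that grows as $s^2$. The idea of trading a vacuum value for a particle is known [10]. The closest application is the recent work of Buttazzo et al. [11], who use triboson production at lepton colliders to constrain dimension-six operators. To our knowledge the idea has not been applied to the aNTGC operators.

Here we apply it through $\mu^+\mu^-\to VZh$, with $V=\gamma,Z$. All results follow from closed formulas, and no event simulation is used. The inputs are $\alpha=1/128$, $s_w^2=0.231$, $v=246.22$ GeV and $m_Z=91.19$ GeV.

## II. Cross sections at the muon collider

**Contact interaction.** We first rewrite the operators as contact interactions with the muons. Relations of this kind were used in Ref. [6]. Define

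$$
J_\nu=iH^\dagger D_\nu H+{\rm h.c.},\qquad J^I_\nu=iH^\dagger\tau^ID_\nu H+{\rm h.c.},\qquad
S^{\nu\rho}(F,G)=F^{\mu\nu}G_\mu{}^\rho+G^{\mu\nu}F_\mu{}^\rho .
$$

One has $iH^\dagger\{D_\rho,D_\nu\}H+{\rm h.c.}=\partial_\rho J_\nu+\partial_\nu J_\rho$, and likewise for the triplet current. Hence

$$
\begin{aligned}
{\cal O}_{BB}+{\rm h.c.}&=S^{\nu\rho}(B,B)\,\partial_\rho J_\nu, &
{\cal O}_{BW}+{\rm h.c.}&=\tfrac12S^{\nu\rho}(B,W^I)\,D_\rho J^I_\nu,\\
{\cal O}_{WW}+{\rm h.c.}&=\tfrac14S^{\nu\rho}(W^I,W^I)\,\partial_\rho J_\nu, &
{\cal O}_{\widetilde BW}+{\rm h.c.}&=\tfrac12S^{\nu\rho}(\widetilde B,W^I)\,D_\rho J^I_\nu .
\end{aligned} \tag{4}
$$

We integrate by parts and use

$$
D_\rho S^{\nu\rho}=\tfrac12D^\nu(F_{\alpha\beta}G^{\alpha\beta})+\big[F^{\mu\nu}D^\rho G_{\mu\rho}+\widetilde F^{\mu\nu}D^\rho\widetilde G_{\mu\rho}+(F\leftrightarrow G)\big]. \tag{5}
$$

This is the bilinear form of the divergence of the Maxwell stress tensor with electric and magnetic currents.

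Amplitudes of first order in $\bar C_i$ are unchanged by use of the SM equations of motion. The first term of Eq. (5) leads to $\partial\cdot J$ or $D\cdot J^I$. These are proportional to Yukawa couplings and drop out for massless muons. In the other terms we use the Bianchi identities and $\partial^\rho B_{\mu\rho}=j_\mu$, $D^\rho W^I_{\mu\rho}=j^I_\mu$, where $j$ and $j^I$ are the gauge currents. This gives

$$
\begin{aligned}
{\cal O}_{BB}+{\rm h.c.}&\to-2B^{\mu\nu}j_\mu J_\nu, &
{\cal O}_{BW}+{\rm h.c.}&\to-\tfrac12(B^{\mu\nu}j^I_\mu+W^{I\mu\nu}j_\mu)J^I_\nu,\\
{\cal O}_{WW}+{\rm h.c.}&\to-\tfrac12W^{I\mu\nu}j^I_\mu J_\nu, &
{\cal O}_{\widetilde BW}+{\rm h.c.}&\to-\tfrac12(\widetilde B^{\mu\nu}j^I_\mu-\widetilde W^{I\mu\nu}j_\mu)J^I_\nu .
\end{aligned} \tag{6}
$$

Only neutral bosons enter our processes at tree level, and for them $J^3=-J$. The Higgs parts of $j$ and $j^3$ are then proportional to $J$ and drop out by antisymmetry. For a muon of chirality $\chi=L,R$, the currents are $j_\mu=g'Y\bar\mu_\chi\gamma_\mu\mu_\chi$ and $j^3_\mu=gT_3\bar\mu_\chi\gamma_\mu\mu_\chi$. Substituting $B=c_wA-s_wZ$ and $W^3=s_wA+c_wZ$ yields

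$$
{\cal L}\supset-e\sum_{\chi,V}\bar\mu_\chi\gamma_\mu\mu_\chi\,\big(a^V_\chi V^{\mu\nu}+\tilde a^V_\chi\widetilde V^{\mu\nu}\big)J_\nu, \tag{7}
$$

$$
\begin{aligned}
a_L^\gamma&=-\bar C_{BB}+\frac{\bar C_{BW}}{4s_wc_w}-\frac{\bar C_{WW}}4, &
a_R^\gamma&=-2\bar C_{BB}+\frac{t_w}2\bar C_{BW}, &
\tilde a^\gamma_\chi&=-\frac{z_\chi}2\bar C_{\widetilde BW},\\
a_L^Z&=t_w\bar C_{BB}-\frac{\bar C_{WW}}{4t_w}, &
a_R^Z&=2t_w\bar C_{BB}+\frac{\bar C_{BW}}2, &
\tilde a^Z_\chi&=-\frac12\bar C_{\widetilde BW}.
\end{aligned} \tag{8}
$$

Here $z_\chi=(T_3-Qs_w^2)/(s_wc_w)$, so that $z_L=-0.638$ and $z_R=0.548$. The rates depend on

$$\Sigma_V=\sum_\chi\big[(a^V_\chi)^2+(\tilde a^V_\chi)^2\big],$$

which is listed in Table II.

**Table II.** $\Sigma_V/\bar C_i^2$ for one nonzero coupling.

| | $BB$ | $BW$ | $\widetilde BW$ | $WW$ |
|---|---|---|---|---|
| $V=\gamma$ | 5 | 0.427 | 0.177 | 0.0625 |
| $V=Z$ | 1.502 | 0.25 | 0.5 | 0.208 |

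**Signal.** At high energy the leading final state consists of a transverse $V$, a longitudinal $Z$ and $h$. By the equivalence theorem [12] we replace the longitudinal $Z$ by the Goldstone boson $\phi$ and neglect masses. The relevant part of the current is $J_\nu=\phi\,\partial_\nu h-(v+h)\,\partial_\nu\phi$. For $V=Z$, the two ways of choosing the transverse boson cancel the identical-particle factor.

Consider $\mu^-(p_1)\mu^+(p_2)\to V(k)\,\phi(k_1)\,h(k_2)$. Set $P=p_1+p_2$, $q=k_1+k_2$ and $r=k_1-k_2$, and define

$$
x=\frac{2E_V}{\sqrt s}\in[0,1],\qquad u=\frac{E_\phi-E_h}{E_V}\in[-1,1].
$$

Then $q^2=-r^2=s(1-x)$, $k\cdot P=sx/2$ and $k\cdot r=P\cdot r=sxu/2$. The other two squared pair masses are $sx(1\pm u)/2$.

Let $\ell^\mu=\bar v(p_2)\gamma^\mu P_\chi u(p_1)$, for which $\ell\cdot\ell^*=-2s$. On a helicity state the dual field strength is $\pm i$ times the field strength. Up to a phase, the contact amplitude is therefore

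$$
{\cal M}=e\,(a^V_\chi\pm i\tilde a^V_\chi)\,\epsilon^*\!\cdot w,\qquad w^\mu=(\ell\cdot k)\,r^\mu-(k\cdot r)\,\ell^\mu .
$$

Since $w\cdot k=0$, the sum over helicities of $V$ is $e^2[(a^V_\chi)^2+(\tilde a^V_\chi)^2]\,T$, where

$$
T=-w\cdot w^*=-r^2|\ell\cdot k|^2+2(k\cdot r)\,{\rm Re}[(\ell\cdot k)(\ell^*\!\cdot r)]+2s\,(k\cdot r)^2. \tag{9}
$$

Averaging over the orientation of the event replaces $\ell^\mu\ell^{*\nu}$ by $\frac23(P^\mu P^\nu-sg^{\mu\nu})$. This gives $\langle T\rangle=\frac16s^3x^2[1-x+(1+x)u^2]$. The flux and spin factor is $1/(8s)$, and the phase space is $s\,x\,dx\,du/(256\pi^3)$. The term of the cross section quadratic in the couplings is thus

$$
\frac{d\sigma_2}{dx\,du}=\frac{e^2\Sigma_Vs^3}{12288\pi^3}\,x^3\big[1-x+(1+x)u^2\big],\qquad
\sigma_2(VZh)=\frac{e^2\Sigma_V\,s^3}{30720\,\pi^3}. \tag{10}
$$

The two-body process $\mu^+\mu^-\to VZ$ follows from Eq. (9) with $r\to v(P-k)$. Then $T=\frac14v^2s^3(1+c^2)$, where $c=\cos\theta_V$, and

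$$
\sigma_2(VZ)=\frac{e^2\Sigma_Vv^2s^2}{192\pi},\qquad
\frac{\sigma_2(VZh)}{\sigma_2(VZ)}=\frac{s}{160\pi^2v^2}=\Big(\frac{\sqrt s}{9.8\ {\rm TeV}}\Big)^2. \tag{11}
$$

Two published results check the normalization.

- For the three CP-odd operators, $\sigma_2(\gamma Z)$ equals the high-energy limit of the annihilation cross sections in Eqs. (2.25)–(2.27) of Ref. [4], with the branching ratio removed. For ${\cal O}_{\widetilde BW}$ it is a quarter of their Eq. (2.21), as it should be, because their dual tensor has no factor $\frac12$.
- After subtraction of the SM part, the selected cross sections in Table IV of Ref. [3] are $15.48$, $1.31$, $2.17$ and $0.193$ pb. Normalized to the first entry, the first row of Table II predicts $15.48$, $1.32$, $0.548$ and $0.194$. The same factor of four appears for ${\cal O}_{\widetilde BW}$.

In the convention without the $\frac12$, our limits on $\bar C_{\widetilde BW}$ would be halved.

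**Irreducible background.** In the massless limit, two $Z$ bosons attached to a scalar line produce $hh$ or $\phi\phi$, but never $\phi h$. The photon does not couple to these scalars. In the SM, $V$ is therefore emitted from the muon line, and a virtual $Z$ produces $\phi h$ through the vertex $e\,r^\mu/(2s_wc_w)$.

The average over the direction of the pair is $\langle r^\mu r^\nu\rangle=\frac13(q^\mu q^\nu-q^2g^{\mu\nu})$, which is proportional to a massive polarization sum. The cross section then factorizes into the production of $V$ with a vector of squared mass $q^2$, and the weight

$$
\frac{dq^2}{2\pi}\,\frac1{8\pi}\,\frac{e^2}{4s_w^2c_w^2}\,\frac{1}{3q^2}.
$$

The production cross section is the standard $Z\gamma$ result, Eqs. (3.36) and (3.37) of Ref. [2], with $m_Z^2\to q^2$:

$$
\frac{d\sigma}{dc}=\frac{e^4\Gamma_V}{16\pi s}\,\frac{(2-x)^2+x^2c^2}{2x\,(1-c^2)}\times 2\times\frac{1}{1},\qquad
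\Gamma_\gamma=\sum_\chi z_\chi^2=0.708,\quad\Gamma_Z=\sum_\chi z_\chi^4=0.256 . \tag{12}
$$

At $x=1$ this is $e^4\Gamma_V(1+c^2)/[16\pi s(1-c^2)]$. Multiplying Eq. (12) by the weight gives

$$
\frac{d\sigma_0}{dx\,dc}=\frac{e^6\,\Gamma_V}{3072\pi^3s_w^2c_w^2\,s}\;\frac{(2-x)^2+x^2c^2}{x(1-x)(1-c^2)}. \tag{13}
$$

**Cuts.** The background peaks for soft or forward $V$ and for small $q^2$. The signal has no such peaks. We require

- $|\eta|<2$ for all three bosons, that is $|\cos\theta|<c_0=\tanh2$;
- $m_{ij}^2>ys$ for all three pairs, with $y=0.02$;
- $E_\gamma>\sqrt s/4$ in the $\gamma Zh$ channel;
- $m_{VZh}>0.9\sqrt s$, which suppresses vector-boson fusion and does not affect Eqs. (10) and (13).

The cuts treat the two $Z$ bosons alike, so no polarization measurement is needed. They imply $x_0<x<1-y$ and $|u|<1-2y/x$, where $x_0=\frac12$ for $\gamma Zh$ and $x_0=2y$ for $ZZh$.

By Eq. (10), the fraction of the signal that passes the mass and energy cuts is

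$$
D_V=5\int_{x_0}^{1-y}dx\,\Big[x^2(1-x)(x-2y)+\tfrac13(1+x)(x-2y)^3\Big]. \tag{14}
$$

The loss from the angular cuts can be bounded. At fixed $(x,u)$, Eq. (9) takes the form $T=s(\delta_{ij}-n_in_j)K_{ij}$ in the center-of-mass frame. Here $n$ is the beam direction and $K$ is a positive semidefinite matrix that rotates with the final state. Averaging over rotations about the direction of any one boson gives

$$
T\propto K_\parallel\sin^2\theta+K_\perp(1+\cos^2\theta),\qquad K_\parallel,\ K_\perp\ge0 .
$$

The second shape is the more forward one. Each boson therefore fails its cut with probability at most $1-(3c_0+c_0^3)/4=0.053$. Adding the three losses, the acceptance obeys $A_V\ge0.841\,D_V$.

For the background we keep only the cuts on $x$ and $c$, which overestimates it. The last factor of Eq. (13) then integrates to

$$
I_V=16\ln\frac{1-y}{x_0}+(8-2c_0)\Big[\ln\frac{1-x_0}{y}-(1-y-x_0)\Big]. \tag{15}
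$$

**Table III.** Signal acceptance and irreducible background after the cuts.

| Channel | $D_V$ | Lower bound on $A_V$ | $I_V$ | Upper bound on $s\,\sigma_0$ (fb TeV$^2$) |
|---|---|---|---|---|
| $\gamma Zh$ | 0.747 | 0.628 | 27.40 | 0.422 |
| $ZZh$ | 0.815 | 0.685 | 68.98 | 0.385 |

The neglected mass terms are of relative order $m^2/m_{ij}^2$ and $m^2/p_T^2$. At 14 TeV all pair masses exceed 1.9 TeV. By Eq. (10), selected events with any boson below 700 GeV make up less than 4% of $\sigma_2$.

**Interference.** For chirality $\chi$, write the amplitude as $G_\chi{\cal M}_0+a_\chi{\cal M}_a+\tilde a_\chi{\cal M}_{\tilde a}$. Here $G_\chi=z_\chi$ for $\gamma Zh$ and $G_\chi=z_\chi^2$ for $ZZh$. The cuts are invariant under reflection in a plane containing the beam.

The $a_\chi$ terms are odd under time reversal, and the tree amplitudes have no absorptive part inside the cuts. Their interference with ${\cal M}_0$ changes sign when the momenta are reflected at fixed helicities, so it integrates to zero.

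Parity exchanges $L$ with $R$ and reverses the sign of ${\cal M}_{\tilde a}$ relative to ${\cal M}_0$. The remaining interference $\sigma_1$ is therefore proportional to $G_L\tilde a_L-G_R\tilde a_R$. Let $\tilde\sigma_2$ be the $\bar C_{\widetilde BW}^2$ part of the signal. Inside the cuts, the Cauchy–Schwarz inequality gives

$$
|\sigma_1|\le2\rho_V\sqrt{\sigma_0\,\tilde\sigma_2},\qquad
\rho_V=\frac{|G_L\tilde a_L-G_R\tilde a_R|}{\sqrt{(G_L^2+G_R^2)(\tilde a_L^2+\tilde a_R^2)}} . \tag{16}
$$

Numerically $\rho_\gamma=0.151$ and $\rho_Z=0.149$. A second use of Cauchy–Schwarz extends the bound to the sum of the channels, with $\rho=0.152$.

## III. Sensitivities to the anomalous neutral triple gauge couplings

We count both channels in a single bin. Let $\varepsilon$ be the reconstruction efficiency, including branching ratios, which we take to be uniform. Let $R$ be the ratio of the total background to the irreducible one. The bounds of Table III give the conservative event numbers

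$$
B=R\,\varepsilon N_0,\quad N_0=0.807\ {\rm fb\,TeV^2}\,\frac{{\cal L}_{\rm int}}{s};\qquad
S=\varepsilon N_2\,\Omega,\quad N_2=\frac{e^2s^3{\cal L}_{\rm int}}{30720\pi^3}, \tag{17}
$$

where $\Omega=0.628\,\Sigma_\gamma+0.685\,\Sigma_Z$. From Eq. (8),

$$
\begin{aligned}
\Omega={}&4.169\,\bar C_{BB}^2+0.439\,\bar C_{BW}^2+0.454\,\bar C_{\widetilde BW}^2+0.182\,\bar C_{WW}^2\\
&-0.683\,\bar C_{BB}\bar C_{BW}-0.029\,\bar C_{BB}\bar C_{WW}-0.186\,\bar C_{BW}\bar C_{WW}.
\end{aligned} \tag{18}
$$

At 10, 14 and 30 TeV, $N_0=80.7$, $82.3$ and $80.7$. The corresponding values of $N_2$ are $4.01\times10^8$, $6.04\times10^9$ and $2.63\times10^{12}$ TeV$^8$.

For an excess of $\Delta$ events and a systematic uncertainty $\delta_{sys}$, we use

$$
\chi^2=\frac{\Delta^2}{B+\Delta+\delta_{sys}^2B^2}. \tag{19}
$$

This is the test of Ref. [3] with the signal added to the variance, a more cautious choice for small samples. The 95% C.L. condition $\chi^2=3.84$ is met at

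$$
\Delta_{95}=1.92+\sqrt{1.92^2+3.84\,(B+\delta_{sys}^2B^2)}. \tag{20}
$$

For a CP-odd coupling, $\Delta=S$. For the CP-even coupling we take the most destructive interference allowed by Eq. (16), $\Delta=S-2\rho\sqrt{\varepsilon N_0S}$. With $\Omega_i$ the coefficient of $\bar C_i^2$ in Eq. (18), the limits are

$$
|\bar C_i|<\sqrt{\frac{\Delta_{95}}{\varepsilon N_2\Omega_i}}\quad(\text{CP-odd}),\qquad
|\bar C_{\widetilde BW}|<\frac{\rho\sqrt{\varepsilon N_0}+\sqrt{\rho^2\varepsilon N_0+\Delta_{95}}}{\sqrt{\varepsilon N_2\Omega_{\widetilde BW}}}. \tag{21}
$$

The parameters $\varepsilon$ and $R$ are assumptions about the detector. Reference [1] adopts an efficiency of 26% for high-energy $Zh$ production, including branching ratios, on the basis of a full CLIC simulation. It expects the reducible backgrounds to be removable. We allow for the third boson and for misidentified $VWW$, $VZZ$ and $Vq\bar q$ events, and consider three scenarios:

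- **Ideal:** $\varepsilon=1$, $R=1$, $\delta_{sys}=0$.
- **Reference:** $\varepsilon=0.2$, $R=2$, $\delta_{sys}=5\%$.
- **Degraded:** $\varepsilon=0.1$, $R=10$, $\delta_{sys}=5\%$.

**Table IV.** Expected 95% C.L. limits on $|C_i|/\Lambda^4$, in units of $10^{-5}$ TeV$^{-4}$.

| $\sqrt s$ | Scenario | $\Delta_{95}$ | $BB$ | $BW$ | $\widetilde BW$ | $WW$ |
|---|---|---|---|---|---|---|
| 10 TeV | Ideal | 19.6 | 11 | 33 | 44 | 52 |
| 10 TeV | Reference | 13.7 | 20 | 62 | 72 | 97 |
| 14 TeV | Ideal | 19.8 | 2.8 | 8.6 | 12 | 13 |
| 14 TeV | Reference | 13.8 | 5.2 | 16 | 19 | 25 |
| 14 TeV | Degraded | 21.5 | 9.2 | 28 | 31 | 44 |
| 30 TeV | Ideal | 19.6 | 0.13 | 0.41 | 0.55 | 0.64 |
| 30 TeV | Reference | 13.7 | 0.25 | 0.77 | 0.89 | 1.2 |

**Simultaneous limits.** The processes $\mu\gamma\to Z\mu$ and $\mu^+\mu^-\to Z\gamma$ depend only on $a^\gamma_\chi$ and $\tilde a^\gamma_\chi$. By Eq. (8), they are blind to the direction $(C_{BB},C_{BW},C_{WW})\propto(t_w^2,4t_w,4)$.

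The $ZZh$ channel removes this degeneracy. The CP-odd block of Eq. (18) is positive definite, with determinant $0.275$ and diagonal cofactors $0.0712$, $0.758$ and $1.715$. The CP-even coupling can lower $\Delta$ by at most $\rho^2\varepsilon N_0$, which is 0.38 events in the reference scenario at 14 TeV. Projecting the region $\Delta<\Delta_{95}$ on each axis widens the limits on $C_{BB}$, $C_{BW}$ and $C_{WW}$ by 5%, 12% and 8%. The limit on $C_{\widetilde BW}$ is unchanged.

**Best possible diboson limits without decay angles.** Published diboson analyses use different cuts. To compare with all of them that do not use the $Z$ decay angles, we compute the best limit such an analysis can reach with unpolarized beams.

The only informative variable is $c$. The signal is $\frac38\sigma_2(VZ)(1+c^2)$. By Eq. (12) at $x=1$, the irreducible background is $k_V(1+c^2)/(1-c^2)$, with $k_\gamma=e^4\Gamma_\gamma/(16\pi s)$ and $k_Z=e^4\Gamma_Z/(32\pi s)$. The latter includes the identical-particle factor. By Cauchy–Schwarz, any choice of cuts or bins obeys

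$$
\sum_{\rm bins}\frac{S^2}{B}\le{\cal L}_{\rm int}\int_{-1}^1dc\,\frac{(d\sigma_2/dc)^2}{d\sigma_0/dc}=\frac9{40}\,\frac{{\cal L}_{\rm int}\,\sigma_2(VZ)^2}{k_V}. \tag{22}
$$

At 14 TeV, ${\cal L}_{\rm int}k_\gamma=5392$ and ${\cal L}_{\rm int}k_Z=976$. Exclusion thus needs at least 303 anomalous $Z\gamma$ events or 129 anomalous $ZZ$ events, against about 20 selected $VZh$ events. Using only $Z\to\nu\bar\nu$ multiplies Eq. (22) by 0.2. We omit the term linear in $\bar C_{\widetilde BW}$, given in Refs. [2, 4], which shifts these limits by less than 2%.

**Table V.** Limits at 14 TeV and 20 ab$^{-1}$, in units of $10^{-5}$ TeV$^{-4}$. The first row gives the half-widths of the published intervals for $\delta_{sys}=0$. The next three rows are our evaluation of Eq. (22) for a perfect detector.

| Process | $BB$ | $BW$ | $\widetilde BW$ | $WW$ |
|---|---|---|---|---|
| $\mu\gamma^*\to Z\mu$ [3] | 831 | 2770 | 2170 | 7180 |
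| $Z(\nu\bar\nu)\gamma$ | 21 | 73 | 114 | 192 |
| $Z\gamma$, all decays | 14 | 49 | 76 | 128 |
| $Z\gamma$ and $ZZ$, all decays | 13 | 38 | 29 | 46 |
| $\gamma Zh$ and $ZZh$, reference | **5.2** | **16** | **19** | **25** |
| $\gamma Zh$ and $ZZh$, ideal | 2.8 | 8.6 | 12 | 13 |

Our main result is the set of reference limits at 14 TeV:

$$
\begin{aligned}
|C_{BB}|/\Lambda^4&<5.2\times10^{-5}\ {\rm TeV}^{-4}, &
|C_{BW}|/\Lambda^4&<1.6\times10^{-4}\ {\rm TeV}^{-4},\\
|C_{\widetilde BW}|/\Lambda^4&<1.9\times10^{-4}\ {\rm TeV}^{-4}, &
|C_{WW}|/\Lambda^4&<2.5\times10^{-4}\ {\rm TeV}^{-4}.
\end{aligned} \tag{23}
$$

## IV. Conclusions

Above about 10 TeV, the aNTGC operators produce more $\gamma Zh$ and $ZZh$ events than $Z\gamma$ and $ZZ$ events, over a much smaller background. For ${\cal L}_{\rm int}\propto s$ the resulting limits fall as $s^{-2}$, compared with $s^{-3/2}$ for dibosons.

The limits in Eq. (23) are about 160, 170, 120 and 290 times stronger than the best limits of Ref. [3], at the same energy and luminosity. For $\Lambda=\sqrt s$ they correspond to $|C_i|\simeq2$–$10$ rather than $300$–$2800$, which makes an effective-theory interpretation far more plausible. They are 4 to 8 times stronger than the optimum for $Z(\nu\bar\nu)\gamma$, the dominant signal in Ref. [4]. They exceed the combined $Z\gamma$ and $ZZ$ optimum of Eq. (22) by factors of 1.6 to 2.5, or 2.5 to 4.6 if a perfect detector is assumed on both sides. Even the degraded scenario surpasses the $Z\gamma$ optimum for every coupling.

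Analyses of the decay angles are not covered by Eq. (22). Table 2 of Ref. [7] gives the $2\sigma$ limits $|h_1^Z|<6.2\times10^{-7}$ and $|h_1^\gamma|<8.6\times10^{-7}$ for unpolarized beams at 5 TeV and 5 ab$^{-1}$. To compare with these, we combine Eqs. (3) and (8):

$$
a^\gamma_\chi=\kappa\,(h_1^\gamma-z_\chi h_1^Z),\qquad a^Z_\chi=\kappa h_1^Z+b\,z_\chi,\qquad
b=2s_w^2\bar C_{BB}+s_wc_w\bar C_{BW}+\tfrac12c_w^2\bar C_{WW}.
$$

(The expression for $f_4^Z$ printed in Refs. [2, 3] would correspond to $2b$; we use the value derived here.) Minimizing over $b$, with one form factor nonzero at a time, gives $\Omega\ge1.81(\kappa h_1^Z)^2$ and $\Omega\ge1.26(\kappa h_1^\gamma)^2$. Our reference limits at 14 TeV become $|h_1^Z|<4.8\times10^{-8}$ and $|h_1^\gamma|<5.7\times10^{-8}$, which are 13 and 15 times stronger than those values.

Much of that gain is due to the higher energy. Extrapolating Ref. [7] to 14 TeV and 20 ab$^{-1}$ with its own scaling law gives $4.0\times10^{-8}$ and $5.5\times10^{-8}$. Our ideal limits are better than these by factors of 1.5 and 1.8, and our reference limits are slightly weaker. The multivariate refinement in Ref. [7] would improve the diboson values further. At 14 TeV we therefore claim no large margin over that method, provided the decay plane of a 7 TeV $Z$ boson can be measured. Our method needs no such measurement and gains another factor of two at 30 TeV. The two event samples are disjoint and can be combined.

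These projections have three limitations.

1. They are at leading order. Electroweak logarithms are large at these energies, and a common reduction of signal and background would act like a smaller $\varepsilon$.
2. The values of $\varepsilon$ and $R$ need a detector study. Equation (21) gives the limits for any other choice.
3. They assume the Lagrangian of Eq. (1), with the Higgs boson in a doublet and no further operators. Dimension-six operators can also contribute to $VZh$, so an excess would have to be interpreted together with the $Zh$ and $\gamma h$ measurements [1, 11].
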